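\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=3.5cm]{geometry}

\title{Conflict-free coloring of claw-free graphs via induced matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\chion}{\chi_{CF}^{ON}}
\newcommand{\chicn}{\chi_{CF}^{CN}}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is a \emph{Conflict-Free Open Neighborhood (CFON) coloring} if each vertex has a neighbor whose color is shared by none of its other neighbors. Let $\chion(G)$ be the least number of colors in such a coloring. Bhyravarapu, Kalyanasundaram and Mathew proved that $\chion(G)=O(k^2\ln\Delta)$ when $G$ is $K_{1,k}$-free, has maximum degree $\Delta$ and has no isolated vertices. We give a short proof of this theorem. A random coloring of $O(\ln \Delta)$ maximal induced matchings takes care of all vertices outside an independent set, and a greedy coloring takes care of that set. The only outside tool is the symmetric Local Lemma. With a little more work, the method gives $O(k+\ln k\ln\Delta)$, improving the earlier bound $O(k\ln\Delta)$ of Bhyravarapu, Gupta, Kalyanasundaram and Mathew.
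\end{abstract}

\section{Introduction}

\begin{definition}[Satisfied vertex]
Let $G$ be a finite simple graph, and let $N_G(v)$ be the set of neighbors of a vertex $v$. A coloring of a set $W\subseteq V(G)$ \emph{satisfies} $v$ if some color occurs on exactly one vertex of $N_G(v)\cap W$.
\end{definition}

\begin{definition}[CFON and CFCN colorings]
A \emph{CFON coloring} of $G$ is a coloring of $V(G)$ that satisfies every vertex. Using the closed neighborhood $N_G(v)\cup\{v\}$ in place of $N_G(v)$ gives the notion of a \emph{CFCN coloring}. We write $\chion(G)$ and $\chicn(G)$ for the fewest colors in a CFON and in a CFCN coloring of $G$, respectively.
\end{definition}

Conflict-free coloring goes back to Even, Lotker, Ron and Smorodinsky \cite{ELRS}. Its neighborhood versions were studied by Pach and Tardos \cite{PT}.

\begin{definition}[$K_{1,k}$-free graph]
For $k\geq 2$, a graph is \emph{$K_{1,k}$-free} if none of its vertices has $k$ pairwise nonadjacent neighbors. When $k=3$, it is called \emph{claw-free}.
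\end{definition}

D\k{e}bski and Przyby\l{}o \cite{DP} proved that line graphs of maximum degree $\Delta$ have $\chicn=O(\ln\Delta)$, and asked whether the same is true of all claw-free graphs. Bhyravarapu, Kalyanasundaram and Mathew \cite{BKM21} settled the question by proving the asymptotic bound in the next theorem. The purpose of this note is to give a simpler proof of it, which also yields the explicit constants shown. We take $\Delta\geq 2$ in asymptotic statements, since one color is enough for a CFON coloring when $\Delta=1$.

\begin{theorem}[cf.\ \cite{BKM21}]
\label{thm_main}
Every $K_{1,k}$-free graph $G$ with maximum degree $\Delta$ and without isolated vertices has
$$\chion(G)\leq 4k^2\lceil 3\log_2(2\Delta)\rceil+k=O(k^2\ln\Delta).$$
\end{theorem}

The proof in \cite{BKM21} groups the classes of a greedy proper coloring into three parts and treats each part with a different lemma. One of these lemmas, on nearly uniform hypergraphs, rests on Talagrand's Inequality and the Local Lemma. Bhyravarapu, Gupta, Kalyanasundaram and Mathew \cite{BGKM} later replaced Talagrand's Inequality by a counting estimate and lowered the bound to $O(k\ln\Delta)$. Their proof also separates vertices by degree, and it colors five auxiliary hypergraphs. Gupta and Mathew \cite{GM} follow a similar plan to obtain a list version for closed neighborhoods.

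All of these proofs remove \emph{independent sets} from $G$ one after another. A removed vertex has no neighbor in its own set, so the removed vertices need arguments of their own. We remove \emph{induced matchings} instead, and give each matching its own colors. A removed vertex is then satisfied by its partner, however the colors are chosen. In exchange, a maximal induced matching need only have a neighbor of one end of each remaining edge. We therefore apply the Local Lemma to edges, and the vertices left unsatisfied form an independent set. No concentration inequality or lemma on nearly uniform hypergraphs is needed.

The other ingredients are known. Removing logarithmically many maximal layers before applying the Local Lemma is an idea of \cite{BKM21a,BKM21}. The final step, satisfying an independent set with $k$ colors and taking a product of colorings, appears in \cite{BKM20} and relies on a greedy bound from \cite{PT}; we include its proof. Induced matchings also occur in \cite{GM}, where they characterize partial CFON colorings with one color.

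Our argument also leads to a stronger bound, which the proof of Theorem~\ref{thm_main} does not use.

\begin{theorem}
\label{thm_sharp}
Under the hypotheses of Theorem~\ref{thm_main}, $\chion(G)=O(k+\ln k\ln\Delta)$.
\end{theorem}

It is asked in \cite{BGKM} whether $O(k\ln\Delta)$ is tight. By Theorem~\ref{thm_sharp}, it is not when $k$ and $\Delta$ both tend to infinity.

Graphs without isolated vertices obey $\chicn(G)\leq 2\chion(G)$ \cite[inequality (1.3)]{PT}, and isolated vertices impose no condition on a CFCN coloring. So, as in \cite{BKM21}, Theorem~\ref{thm_main} answers the question of D\k{e}bski and Przyby\l{}o.

\begin{corollary}
Every $K_{1,k}$-free graph $G$ of maximum degree $\Delta$ has $\chicn(G)=O(k^2\ln\Delta)$. For claw-free $G$, this bound is $O(\ln\Delta)$.
\end{corollary}

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. A set $M\subseteq V(G)$ is an \emph{induced matching} if each vertex of $M$ has exactly one neighbor in $M$. The empty set qualifies. The words \emph{maximal} and \emph{minimal} refer to inclusion. An induced matching is a union of two independent sets, which gives the second half of the following observation.

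\begin{observation}
\label{obs_degree}
A vertex of a $K_{1,k}$-free graph has at most $k-1$ neighbors in any independent set, and at most $2k-2$ neighbors in any induced matching.
\end{observation}

The proofs of Theorems~\ref{thm_main} and~\ref{thm_sharp} quote only one result.

\begin{lemma}[The Local Lemma, \cite{EL}]
\label{lem_local}
Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $d$ of the others, where $d\geq 1$. If $4pd\leq 1$, then with positive probability none of the events occurs.
\end{lemma}

\section{Proofs of the results}

\begin{lemma}[cf.\ \cite{PT,BKM20}]
\label{lem_greedy}
Let $S$ be an independent set in a $K_{1,k}$-free graph $G$, and let $W\subseteq V(G)$ contain a neighbor of each vertex of $S$. Then some coloring of $W$ with $k$ colors satisfies every vertex of $S$.
\end{lemma}

\begin{proof}
Order $W$, and for $s\in S$ let $f(s)$ be the first neighbor of $s$ in $W$. Color $W$ in this order. On reaching $w$, avoid the color of $f(s)$ for every $s\in S\cap N_G(w)$ with $f(s)\neq w$. These vertices $f(s)$ are already colored, and there are at most $k-1$ of them by Observation~\ref{obs_degree}, so a color is available. In the end, the color of $f(s)$ occurs on no other neighbor of $s$.
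\end{proof}

\begin{lemma}
\label{lem_matchings}
Let $G$ be a $K_{1,k}$-free graph with maximum degree at most $\Delta$, where $\Delta\geq1$, and let $r=\lceil 3\log_2(2\Delta)\rceil$. Then $G$ has a coloring with at most $4kr+1$ colors whose unsatisfied vertices form an independent set.
\end{lemma}

\begin{proof}
For $i=1,\ldots,r$, let $M_i$ be a maximal induced matching of $G-(M_1\cup\cdots\cup M_{i-1})$. Let $R$ be the set of remaining vertices, and give them all the color $0$. Independently give each vertex of $M_i$ a color $(i,j)$, with $j$ uniform in $[4k]$.

A vertex of $M_i$ has exactly one neighbor in $M_i$, so it is always satisfied. For each edge $uv$ with $u,v\in R$, let $B_{uv}$ be the event that neither $u$ nor $v$ is satisfied. It suffices to avoid all these events.

Fix such an edge $uv$. For each $i$, some $w_i\in\{u,v\}$ has a neighbor in $M_i$, as otherwise $M_i\cup\{u,v\}$ would contradict the maximality of $M_i$. Let $D_i$ be the event that the coloring of $M_i$ does not satisfy $w_i$. Fix one neighbor of $w_i$ in $M_i$. For $D_i$ to occur, its color must be repeated on another neighbor of $w_i$ in $M_i$, and there are fewer than $2k$ of those by Observation~\ref{obs_degree}. Hence $\Pr[D_i]\leq 2k/4k=1/2$. The colors of $M_i$ are used nowhere else, so $B_{uv}$ implies every $D_i$. The events $D_1,\ldots,D_r$ depend on disjoint sets of vertices, and therefore
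\begin{equation}
\label{eq_bad}
\Pr[B_{uv}]\leq\prod_i\Pr[D_i]\leq 2^{-r}\leq\frac{1}{8\Delta^3}.
\end{equation}

The event $B_{uv}$ is determined by the colors of the at most $2\Delta$ vertices in $N_G(u)\cup N_G(v)$. Each of these vertices is adjacent to an end of at most $\Delta^2$ edges. So $B_{uv}$ is mutually independent of all but at most $2\Delta^3$ of the other events. Lemma~\ref{lem_local}, with $p=1/(8\Delta^3)$ and $d=2\Delta^3$, gives the required coloring.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Let $c$ be the coloring from Lemma~\ref{lem_matchings}, and let $S$ be its independent set of unsatisfied vertices. As $G$ has no isolated vertices, Lemma~\ref{lem_greedy} with $W=V(G)$ gives a coloring $g$ with $k$ colors that satisfies all of $S$. Color each vertex $v$ with the pair $(c(v),g(v))$. A vertex satisfied by $c$ or by $g$ is also satisfied by the pairs. This is therefore a CFON coloring, and it uses at most $(4kr+1)k$ colors. \qed

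\subsection{Proof of Theorem \ref{thm_sharp}}

Two independent changes give the stronger bound. The first reduces the number of colors on each matching by using a geometric distribution, a device from \cite{PT}; see also the sampling at rates $2^{-j}$ in \cite{BGKM}.

\begin{lemma}
\label{lem_geometric}
Lemma~\ref{lem_matchings} holds with $3r(m+1)+1$ colors in place of $4kr+1$, where $m=\lfloor\log_2(6k)\rfloor$.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{lem_matchings} with $3r$ matchings. A vertex of $M_i$ now receives the color $(i,j)$ with probability $2^{-j}$ for $j\in[m]$, and the color $(i,0)$ with the remaining probability. Only \eqref{eq_bad} has to be checked again.

Suppose that $w_i$ has $t$ neighbors in $M_i$, so that $1\leq t\leq 2k-2$. Choose the integer $j$ with $3t/2<2^j\leq 3t$. Then $j\in[m]$, and $\mu=t2^{-j}$ lies in $[1/3,2/3)$. The color $(i,j)$ occurs on exactly one of the $t$ neighbors with probability
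$$\mu(1-2^{-j})^{t-1}\geq\mu(1-\mu)\geq 2/9.$$
Thus $\Pr[D_i]\leq 7/9$, and $\Pr[B_{uv}]\leq(7/9)^{3r}\leq 2^{-r}$.
\end{proof}

The second change avoids the factor $k$ lost in the product. We reserve in advance a set $A$ of vertices whose colors will satisfy the leftover independent set; a maximal independent set plays a similar role in \cite{BKM21,BGKM}.

Let $A$ be a maximal independent set of $G$. Since $G$ has no isolated vertices, there is a minimal set $F\subseteq V(G)\setminus A$ that contains a neighbor of each vertex of $A$. By minimality, for each $u\in F$ we can choose $a_u\in A$ whose only neighbor in $F$ is $u$. Put $P=\{a_u:u\in F\}$. Then each $u\in F$ has exactly one neighbor in $P$, namely $a_u$.

We color three parts of $G$, using pairwise disjoint sets of colors.
\begin{enumerate}
\item[(i)] Color $H=G-(A\cup F)$ by Lemma~\ref{lem_geometric}. This satisfies all vertices of $H$ outside an independent set $S$.
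\item[(ii)] By the maximality of $A$, each vertex of $S$ has a neighbor in $A$. So Lemma~\ref{lem_greedy} gives a coloring $g$ of $A$ with $k$ colors that satisfies $S$. Give $a\in A$ the color $(g(a),1)$ if $a\in P$, and $(g(a),0)$ otherwise. This coloring of $A$ satisfies every vertex of $S\cup F$.
\item[(iii)] By Lemma~\ref{lem_greedy}, color $F$ with $k$ colors so as to satisfy every vertex of $A$.
\end{enumerate}
Each vertex of $G$ is satisfied by one of the three colorings. As they share no colors, it is also satisfied by their union. Hence
$$\chion(G)\leq 3r(m+1)+1+3k=O(k+\ln k\ln\Delta).\eqno\qedsymbol$$

\end{document}
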